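\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}

\title{A Short Proof of a Sub-$3^n$ Upper Bound\\ on the Number of Stable Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knuth asked how many stable matchings an instance with $n$ men and $n$ women can have. Kawarabayashi, Wada, and Yoneda recently showed that the number is always below $2.999^n$, by classifying small configurations of rotations and running a charging argument on them.

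We give a short proof of their theorem, with the slightly better bound $2.98^n$ for every $n\ge1$.

We count the antichains of the rotation poset, revealing one rotation at a time. A single double-counting inequality then replaces the case analysis and the charging argument, and the numerical estimate takes a few lines.
\end{abstract}

\section{Introduction}

In the \emph{stable matching problem}, each of $n$ men and $n$ women ranks all members of the other side in a strict order. A perfect matching between the two sides is \emph{stable} unless some man and some woman would both rather be with each other than with their assigned partners. Gale and Shapley~\cite{GS62} showed that every instance has at least one stable matching.

\subsection{Research Background}

An instance may have exponentially many stable matchings. Let $f(n)$ be the largest possible number. The question of how fast $f(n)$ grows goes back to Knuth~\cite{Knu76}, and it opens the list of problems in the book of Gusfield and Irving~\cite{GI89}. Upper bounds on $f(n)$ also limit the running time of algorithms that enumerate stable matchings.

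\subsection{Maximum Number of Stable Matchings}

\paragraph{Lower bounds.} The instances of Irving and Leather~\cite{IL86}, analyzed by Knuth (see~\cite{GI89}) and extended to all $n$ by Thurber~\cite{Thu02}, give $f(n)\ge 2.28^n/\operatorname{poly}(n)$.

\paragraph{Upper bounds.} Karlin, Oveis Gharan, and Weber~\cite{KOW18} obtained the first exponential bound, $2^{17n}$ for large $n$. Palmer and P\'alv\"olgyi~\cite{PP22} brought the entropy method to the problem and stated the bound $3.55^n+O(1)$. According to~\cite[Appendix~C]{KWY26}, correcting their last numerical step changes the base to about $4.01$. Two recent papers refine their method. Xu~\cite{Xu26} proves $f(n)<3.3248^n$, and Kawarabayashi, Wada, and Yoneda~\cite{KWY26} prove $f(n)<2.999^n$. To our knowledge, the latter is the only earlier proof of a bound below $3^n$.

\subsection{Our Contributions}

We give a much shorter proof of the main theorem of~\cite{KWY26}, and obtain a slightly smaller base.

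\begin{theorem}\label{thm:intro}
For every $n\ge1$, we have $f(n)<2.98^n$. In particular, $f(n)<2.999^n$.
\end{theorem}

The proof occupies Sections~\ref{sec:framework} and~\ref{sec:bound}. Its only outside inputs are three standard facts about rotations, stated in Theorem~\ref{thm:classical}.

As in~\cite{KWY26}, Gusfield's $O(n^2+nf(n))$-time enumeration algorithm~\cite{Gus87} and the reduction of Dean and Munshi from Stable Roommates (see~\cite{DM10,KOW18}) give the following consequences.

\begin{corollary}
The stable matchings of an instance with $n$ men and $n$ women can be listed in time $O(n\cdot2.98^n)$. A Stable Roommates instance on $n$ people has fewer than $2.98^n$ stable matchings.
\end{corollary}

\subsection{Technical Overview}

\subsubsection{The Random-Reveal Model in Earlier Work}

Stable matchings correspond to the downsets of the \emph{rotation poset}, and the rotations involving any one person form a chain. The method of~\cite{PP22} reveals, in random order, where the downset cuts these chains. It pays the logarithm of the number of positions that remain possible at each step.

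Both~\cite{KWY26} and~\cite{Xu26} show that the $n$ chains of the men suffice, at a cost of at most
\begin{equation}\label{eq:C0}
C_0=\sum_{j\ge1}\frac{2\log j}{(j+1)(j+2)}
\end{equation}
each. This gives the base $e^{C_0}\approx3.332$. To get below $3$, the authors of~\cite{KWY26} show that many men cost less than $C_0$. This requires a classification of configurations on three and four men, a bijection between pointed matchings, and a scheme for redistributing the savings.

\subsubsection{New Techniques for the \texorpdfstring{$2.98^n$}{2.98\string^n} Bound}

\paragraph{Revealing an antichain.} A downset is determined by its maximal elements, which form an antichain. We fix the size $r$ of this antichain and reveal its members one by one, each time choosing a man and then a rotation on his chain. There are only $r\le n/2$ steps. Each step uses up at least two men, and each rotation can be found through any of its men. Hence the choices of men cost only a factor $\binom{n/2}{r}$ in total (Lemma~\ref{lem:reveal}).

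\paragraph{Counting women.} It remains to bound the number of candidates on each chosen chain. We bound their sum over the whole antichain. Moving a member of the antichain far along its chain involves many women. Two members whose moves involve the same woman obstruct each other, because her rotations also form a chain. As there are only $n$ women, the members cannot all have much room (Lemma~\ref{lem:count}).

\paragraph{Relation to earlier arguments.} Averaging over a random order is the device of Radhakrishnan~\cite{Rad97} and of~\cite{PP22}. We use it in the form of Paturi, Pudl\'ak, and Zane~\cite{PPZ99}, bounding from below the probability that a random procedure outputs a given object. The geometric variables of Section~\ref{sec:geometric} and the constant $C_0$ come from~\cite{PP22}. The passage to independent variables in Lemma~\ref{lem:geometric} is a direct version of the separation of shared witnesses in~\cite[Section~3.4]{KWY26}, which follows~\cite{PP22}. Lemma~\ref{lem:women} is a counterpart of the support bound in~\cite[Section~3.3]{KWY26}. Xu~\cite{Xu26} uses antichains, and the fact that their members share no man, for a different bound in terms of the number of stable pairs. What is new here is the random reveal of an antichain of fixed size, together with the inequality of Lemma~\ref{lem:count}.

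\section{Preliminaries}

Fix an instance with $n\ge1$ men and $n$ women, and let $\Omega$ be its set of stable matchings. Logarithms are natural.

\subsection{Rotations in Stable Matching}

\begin{definition}[Rotation]\label{def:rotation}
A \emph{rotation} is a cyclic sequence of $\ell\ge2$ distinct pairs
\[
(m_0,w_0),\dots,(m_{\ell-1},w_{\ell-1})
\]
of some stable matching $\mu$ with the following property: for each $i$ modulo $\ell$, the woman $w_{i+1}$ is the first woman after $w_i$ on the list of $m_i$ who prefers $m_i$ to her partner in $\mu$. The rotation \emph{involves} the men $m_i$ and the women $w_i$. \emph{Eliminating} it from $\mu$ rematches each $m_i$ with $w_{i+1}$.
\end{definition}

The \emph{rotation poset} $(\cR,\preceq)$ is the set of all rotations, where $\rho\prec\tau$ means that every sequence of eliminations that starts at the man-optimal stable matching and contains $\tau$ eliminates $\rho$ earlier.

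\begin{theorem}[Standard properties of rotations]\label{thm:classical}
The following statements hold.
\begin{enumerate}
\item[(i)] The stable matchings are in bijection with the downsets of $\cR$ \cite[Theorem~4.1]{IL86}.
\item[(ii)] A pair $(m,w)$ is one of the pairs of at most one rotation \cite[Lemma~4.7]{IL86}.
\item[(iii)] Two rotations that involve a common man or a common woman are comparable \cite[Claim~4.6]{KOW18}.
\end{enumerate}
\end{theorem}

\subsection{Chains and Antichains}

By (iii), the rotations involving a man $m$ form a chain, which we denote by $C_m$.

\begin{lemma}[Women along a chain]\label{lem:women}
Any $k\ge1$ rotations of $C_m$ together involve at least $k+1$ women.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:classical}(ii), these rotations pair $m$ with $k$ different women. Take the rotation that pairs him with the one he likes least among them. By Definition~\ref{def:rotation}, it also involves a woman whom he likes even less.
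\end{proof}

Let $\cA_r$ be the set of antichains of size $r$ in $\cR$. The members of an antichain involve pairwise disjoint sets of at least two men, so $\cA_r$ is empty for $r>n/2$. Sending a downset to its set of maximal elements is a bijection onto the antichains. Therefore
\begin{equation}\label{eq:sum}
|\Omega|=\sum_{r=0}^{\lfloor n/2\rfloor}|\cA_r|.
\end{equation}

\section{Framework: Revealing an Antichain}\label{sec:framework}

In this section, we reduce the counting of antichains to an estimate on numbers of candidates.

\begin{definition}[Markings and candidates]\label{def:candidates}
A \emph{marking} of an antichain $A$ selects, for each $\rho\in A$, a man $m_\rho$ involved in $\rho$. Given a marked antichain, let $(U_\rho)_{\rho\in A}$ be independent and uniform on $(0,1)$, and reveal the members of $A$ in increasing order of $U_\rho$. A \emph{candidate} for $\rho$ is a rotation of $C_{m_\rho}$ that is incomparable with every member of $A$ revealed before $\rho$. Let $N_\rho$ be the number of candidates for $\rho$.
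\end{definition}

The rotation $\rho$ is itself a candidate, so $N_\rho\ge1$. For real $\alpha$, we write $\binom{\alpha}{r}=\alpha(\alpha-1)\cdots(\alpha-r+1)/r!$.

\begin{lemma}[Random-reveal bound]\label{lem:reveal}
Let $1\le r\le n/2$. Suppose that $\sum_{\rho\in A}\EE[\log N_\rho]\le h$ for every marked antichain $A$ of size $r$. Then
\[
|\cA_r|\le\binom{n/2}{r}e^{h}.
\]
\end{lemma}

\begin{proof}
Consider the following procedure with $r$ rounds. In each round, choose a man uniformly among those involved in none of the rotations chosen so far. Then choose a rotation uniformly among those on his chain that are incomparable with all rotations chosen so far. Abort if either choice is impossible. The chosen rotations always form an antichain, so after $t$ rounds at most $n-2t$ men are available.

Fix $A\in\cA_r$, a marking of $A$, and an order of $A$. The procedure chooses the members of $A$ in this order, each through its marked man, with probability at least
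\[
\prod_{t=0}^{r-1}\frac1{n-2t}\cdot\prod_{\rho\in A}\frac1{N_\rho},
\]
where $N_\rho$ is evaluated for this order. By Jensen's inequality, the average of $\prod_\rho N_\rho^{-1}$ over the $r!$ orders is at least $e^{-h}$. There are at least $2^r$ markings, and different choices of marking and order describe disjoint events. Hence the procedure outputs $A$ with probability at least
\[
\frac{2^r\,r!\,e^{-h}}{n(n-2)\cdots(n-2r+2)}=\binom{n/2}{r}^{-1}e^{-h}.
\]
These probabilities sum to at most one over $A\in\cA_r$.
\end{proof}

\section{The \texorpdfstring{$2.98^n$}{2.98\string^n} Bound}\label{sec:bound}

We now find an admissible value of $h$ for Lemma~\ref{lem:reveal}. Until the end of Lemma~\ref{lem:total}, fix a marked antichain $A$ of size $r\ge1$.

\subsection{Bounding the Number of Candidates Using Blockers}

\begin{definition}[Blockers]
Let $\rho\in A$ and $\tau\in C_{m_\rho}\setminus\{\rho\}$. The \emph{blockers} of $\tau$, relative to $\rho$, are the members of $A\setminus\{\rho\}$ comparable with $\tau$. For an integer $c\ge0$, let $L_\rho(c)$ and $R_\rho(c)$ be the numbers of rotations of $C_{m_\rho}$ strictly below and strictly above $\rho$, respectively, that have at most $c$ blockers.
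\end{definition}

Thus $\tau$ is a candidate for $\rho$ exactly when none of its blockers is revealed before $\rho$. If $\tau\succ\rho$, then every blocker $\sigma$ lies below $\tau$, since $\tau\preceq\sigma$ would give $\rho\prec\sigma$. Likewise, if $\tau\prec\rho$, then every blocker lies above $\tau$. Consequently, the set of blockers can only grow as $\tau$ moves away from $\rho$ in either direction.

The next lemma is the combinatorial core of the proof.

\begin{lemma}[Counting women]\label{lem:count}
For every integer $c\ge0$,
\[
\sum_{\rho\in A}\bigl(R_\rho(c)+2\bigr)\le(c+1)n
\qquad\text{and}\qquad
\sum_{\rho\in A}\bigl(L_\rho(c)+2\bigr)\le(c+1)n.
\]
\end{lemma}

\begin{proof}
Let $F_\rho$ consist of $\rho$ and the rotations counted by $R_\rho(c)$. Every $\tau\in F_\rho$ satisfies $\tau\succeq\rho$, and at most $c+1$ members $\sigma$ of $A$ satisfy $\sigma\preceq\tau$. Let $W_\rho$ be the set of women involved in some rotation of $F_\rho$. Lemma~\ref{lem:women} gives $|W_\rho|\ge R_\rho(c)+2$. It therefore suffices to show that each woman lies in at most $c+1$ of the sets $W_\rho$.

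Fix a woman $w$, and suppose that $I=\{\rho\in A:w\in W_\rho\}$ is nonempty. For each $\rho\in I$, choose $\tau_\rho\in F_\rho$ involving $w$. By Theorem~\ref{thm:classical}(iii), these rotations have a largest element $\tau$. Then $\rho\preceq\tau_\rho\preceq\tau$ for all $\rho\in I$. Since $\tau$ belongs to one of the sets $F_\rho$, we get $|I|\le c+1$.

The second inequality follows by the same argument with the order reversed.
\end{proof}

\subsection{Comparison with Geometric Variables}\label{sec:geometric}

Let $x$ be uniform on $(0,1)$. Given $x$, let $G$ and $G'$ be independent nonnegative integer variables with $\PP(G\ge k\mid x)=\PP(G'\ge k\mid x)=(1-x)^k$ for all $k\ge0$.

\begin{lemma}[Independent comparison]\label{lem:geometric}
For every $\rho\in A$,
\[
\EE[\log N_\rho]\le\EE\bigl[\log\bigl(1+L_\rho(G)+R_\rho(G')\bigr)\bigr].
\]
\end{lemma}

\begin{proof}
We prove the inequality conditionally on $U_\rho=x$ on the left and on the same $x$ on the right. Put $y=1-x$. Each other member of $A$ is then revealed after $\rho$ with probability $y$, independently.

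Write $N_\rho=1+X+Y$, where $X$ and $Y$ count the candidates below and above $\rho$. Let $B_k^-$ and $B_l^+$ be the sets of blockers of the $k$-th rotation below $\rho$ and the $l$-th rotation above $\rho$ on $C_{m_\rho}$, whenever these exist. Since the blocker sets on each side are nested,
\[
\PP(X\ge k)=y^{|B_k^-|},\qquad
\PP(Y\ge l)=y^{|B_l^+|},\qquad
\PP(X\ge k,\,Y\ge l)=y^{|B_k^-\cup B_l^+|}\ge y^{|B_k^-|}\,y^{|B_l^+|}.
\]
Set $X'=L_\rho(G)$ and $Y'=R_\rho(G')$. Again by nesting, $X'\ge k$ exactly when $G\ge|B_k^-|$, and $Y'\ge l$ exactly when $G'\ge|B_l^+|$. So $X'$ has the law of $X$, and $Y'$ has the law of $Y$. As $X'$ and $Y'$ are independent,
\begin{equation}\label{eq:joint}
\PP(X\ge k,\,Y\ge l)\ge\PP(X'\ge k,\,Y'\ge l)\qquad(k,l\ge1).
\end{equation}

For $s\ge2$, let $\gamma_s=2\log s-\log(s-1)-\log(s+1)$, which is positive. Telescoping in both indices gives, for integers $a,b\ge0$,
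\[
\log(1+a+b)=\log(1+a)+\log(1+b)-\sum_{k=1}^{a}\sum_{l=1}^{b}\gamma_{k+l}.
\]
Taking expectations,
\[
\EE[\log(1+X+Y)]=\EE[\log(1+X)]+\EE[\log(1+Y)]-\sum_{k,l\ge1}\gamma_{k+l}\,\PP(X\ge k,\,Y\ge l).
\]
The same identity holds for $(X',Y')$, with the same first two terms. The lemma now follows from~\eqref{eq:joint}.
\end{proof}

\subsection{Averaging and the Main Theorem}

Let $J=1+G+G'$. For $j\ge1$,
\[
\PP(J=j)=\int_0^1 jx^2(1-x)^{j-1}\,dx=\frac{2}{(j+1)(j+2)}.
\]
Hence $\EE[\log J]$ is the constant $C_0$ of~\eqref{eq:C0}, and telescoping gives
\begin{equation}\label{eq:J}
\PP(J>j)=\frac2{j+2},
\qquad
\EE[1/J]=\sum_{j\ge1}\frac2{j(j+1)(j+2)}=\frac12.
\end{equation}

\begin{lemma}[Total cost of an antichain]\label{lem:total}
Let $K=3e^{C_0-3/2}$. Then
\[
\sum_{\rho\in A}\EE[\log N_\rho]\le\frac n2+r\log K.
\]
\end{lemma}

\begin{proof}
Put $Z_\rho=1+L_\rho(G)+R_\rho(G')$, using the same $G$ and $G'$ for all $\rho$. For every value of $(G,G')$, Lemma~\ref{lem:count} gives
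\[
\sum_{\rho\in A}Z_\rho\le r+(G+1)n-2r+(G'+1)n-2r=(J+1)n-3r.
\]
By concavity, $\log z\le\log(3J)+z/(3J)-1$ for all $z>0$. Summing over $z=Z_\rho$,
\[
\sum_{\rho\in A}\log Z_\rho
\le r\log(3J)+\frac{(J+1)n-3r}{3J}-r
=r\log(3J)+\Bigl(\frac n3-r\Bigr)\Bigl(1+\frac1J\Bigr).
\]
By~\eqref{eq:J}, the right-hand side has expectation $r(\log3+C_0)+\frac n2-\frac{3r}2=\frac n2+r\log K$. Lemma~\ref{lem:geometric} completes the proof.
\end{proof}

The following statement contains Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
For every $n\ge1$,
\[
|\Omega|\le\bigl(e+3e^{C_0-1/2}\bigr)^{n/2}<2.98^n.
\]
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:reveal} and~\ref{lem:total} give $|\cA_r|\le e^{n/2}\binom{n/2}{r}K^r$ for $1\le r\le n/2$, and this is trivial for $r=0$. By~\eqref{eq:sum},
\[
|\Omega|\le e^{n/2}\sum_{r=0}^{\lfloor n/2\rfloor}\binom{n/2}{r}K^r
\le e^{n/2}(1+K)^{n/2}
=\bigl(e+3e^{C_0-1/2}\bigr)^{n/2}.
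\]
The second inequality is Taylor's theorem for $(1+z)^{n/2}$. The Lagrange remainder is nonnegative at $z=K>0$ because $\binom{n/2}{\lfloor n/2\rfloor+1}\ge0$.

It remains to estimate $C_0$. As in~\cite[Appendix~B]{KWY26}, we use the trapezoid bound $\log(1+\frac1j)\le\frac12\bigl(\frac1j+\frac1{j+1}\bigr)$, here for $j\ge2$. With~\eqref{eq:J}, it gives
\begin{align*}
C_0=\sum_{j\ge1}\PP(J>j)\log\Bigl(1+\frac1j\Bigr)
&\le\frac23\log2+\sum_{j\ge2}\Bigl(\frac1{j(j+2)}+\frac1{(j+1)(j+2)}\Bigr)\\
&=\frac23\log2+\frac5{12}+\frac13=\frac23\log2+\frac34.
\end{align*}
Since $4<1.59^3$ and $e<2.72<1.29^4$, we conclude that
\[
e+3e^{C_0-1/2}\le e+3\cdot2^{2/3}e^{1/4}<2.72+3\cdot1.59\cdot1.29=8.8733<8.8804=2.98^2.\qedhere
\]
\end{proof}

\begin{remark}
The sharper evaluation $C_0<1.2036$ in~\cite[Appendix~B]{KWY26} turns the first inequality of Theorem~\ref{thm:main} into $f(n)<2.964^n$.
\end{remark}

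\section{Conclusion}

We proved that $f(n)<2.98^n$ for all $n\ge1$. Section~\ref{sec:framework} reduced the problem to counting candidates for the members of an antichain, and Section~\ref{sec:bound} bounded their total by counting women.

The base remains far from the lower bound $2.28$, and the conjecture $f(n)<2.3^n$ of~\cite{KWY26} is still open. Lemma~\ref{lem:count} follows only one man from each rotation of the antichain. A version that follows two of them simultaneously is a natural place to look for an improvement.

\end{document}
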